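# The quantum MacMahon Master Theorem for nonlinear substitutions, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the quantum MacMahon Master Theorem from $q$-commuting linear forms to arbitrary $q$-commuting power series with noncommuting coefficients. The result is a quantum Lagrange–Good inversion formula with an explicit quantum Jacobian. We deduce it from a master theorem for arbitrary, not necessarily graded, substitutions in any locally finite connected graded algebra. We also prove a converse to the master identity of Hai and Lorenz: a quadratic algebra satisfies it if and only if the algebra is Koszul.

## 1. Introduction

Let $k$ be any field. Let $x_1,\dots,x_n$ satisfy $x_jx_i=q_{ij}x_ix_j$ for $i<j$, with $q_{ij}\in k^\times$. Let $X_i=\sum_j z_i^jx_j$ be linear forms whose coefficients lie in a $k$-algebra $B$ and commute with the $x_j$. The matrix $Z=(z_i^j)$ is *right-quantum* exactly when $X_jX_i=q_{ij}X_iX_j$ for $i<j$. In that case the quantum Master Theorem states that

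$$
\sum_{m\in\mathbb N^n}t^{|m|}[x^m]X^m=\Big(\sum_{I\subseteq[n]}(-t)^{|I|}{\det}_{\mathbf q}Z_I\Big)^{-1}. \tag{1}
$$

Here $[n]=\{1,\dots,n\}$, $x^m=x_1^{m_1}\cdots x_n^{m_n}$, $X^m=X_1^{m_1}\cdots X_n^{m_n}$, and $[x^m]$ extracts a coefficient. The theorem is due to Garoufalidis, Lê and Zeilberger [GLZ] for one parameter and to Konvalinka and Pak [KP] in general.

Hai and Lorenz [HL] derived (1) from an identity of characters over Manin's bialgebra $\underline{\mathrm{end}}\,A$, valid for every Koszul algebra $A$:

$$
\Big(\sum_{d\ge0}\chi(A_d)t^d\Big)\Big(\sum_{d\ge0}\chi(A^{!\,*}_d)(-t)^d\Big)=1. \tag{2}
$$

### Previous results

*Linear substitutions.* Etingof and Pak [EP] treated Berger's antisymmetrizer algebras. Hai, Kriegk and Lorenz [HKL] extended (2) to all $N$-Koszul superalgebras. Further versions and refinements appear in [KP, MR, JLZ1, JLZ2], and Han [Han] recently derived the one-parameter theorem from a right-quantum matrix-tree theorem. All of these results concern matrices, that is, linear substitutions.

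*Nonlinear substitutions.* When everything commutes, MacMahon's theorem is the linear case of Good's multivariable Lagrange inversion formula [Go]. With noncommuting coefficients, Lagrange inversion in one variable is due to Gessel [Ge]; see also [NT]. There are $q$-analogues for commutative series in [Ga, Ge], and some in several variables in [Kr].

*Necessity of Koszulity.* The numerical form of (2) is the Hilbert series identity $H_A(t)H_{A^!}(-t)=1$. It does not imply that $A$ is Koszul, as shown by Positselski [Po] and Roos [Ro].

### What is new

* **Theorem A** removes linearity from (1). The $X_i$ may be arbitrary power series, constant terms included, subject only to $X_jX_i=q_{ij}X_iX_j$. Formula (1), Good's formula and one-variable noncommutative Lagrange inversion are special cases.
* **Theorem B** removes both linearity and Koszulity from (2) and from its extension in [HKL].
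* **Theorem C** shows that (2), unlike its numerical form, characterizes Koszul algebras among quadratic algebras. It does so degree by degree and in every characteristic.

To my knowledge these three theorems are new. No novelty is claimed for the case $n=1$ of Theorem A. The linear case of Theorem B is a routine extension of the argument of [HL], and the substance of that theorem is the nonlinear case.

## 2. Statements

Throughout, $B$ is an arbitrary associative unital $k$-algebra and $t$ is a central variable. Graded spaces are $\mathbb N$-graded with finite-dimensional components, and $|a|$ is the degree of a homogeneous element $a$. For a graded space $M$ put

$$M_B=\prod_{d\ge0}B\otimes M_d .$$

Homogeneous linear maps extend to these spaces by acting as the identity on $B$, and $M\mapsto M_B$ is exact. If $A$ is a graded algebra, then $A_B$ is an algebra in which $B$ commutes with $A$. If $M$ is a graded $A$-bimodule, then $M_B$ is an $A_B$-bimodule.

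### 2.1. The quantum Lagrange–Good formula

Set $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. Let $A$ be quantum affine space, generated by $x_1,\dots,x_n$ with $x_jx_i=q_{ij}x_ix_j$ for all $i,j$. Consider series

$$X_i=\sum_{c\in\mathbb N^n}b_{i,c}\,x^c\in A_B\qquad(1\le i\le n).$$

**Fixed points.** Let $G=(k^\times)^n$ and $\kappa_j=(q_{1j},\dots,q_{nj})\in G$. Write $s^c=\prod_i s_i^{c_i}$ for $s\in G$, so that $x_jx^c=\kappa_j^c\,x^cx_j$. Given functions $R_i,L_i:G\to tB[[t]]$ and a monomial $x^c=x_{i_1}\cdots x_{i_d}$ with $i_1\le\dots\le i_d$, define shifted products in the style of [Ga, Ge]:

$$
\begin{aligned}
R^{[c]}(s)&=R_{i_1}(\kappa_{i_2}\cdots\kappa_{i_d}s)\cdots R_{i_{d-1}}(\kappa_{i_d}s)\,R_{i_d}(s),\\
L^{[c]}(s)&=L_{i_1}(s)\,L_{i_2}(\kappa_{i_1}^{-1}s)\cdots L_{i_d}(\kappa_{i_1}^{-1}\cdots\kappa_{i_{d-1}}^{-1}s).
\end{aligned}
$$

Empty products equal $1$. The *right* and *left fixed points* are the solutions of

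$$
R_i(s)=t\sum_c s^c\,b_{i,c}\,R^{[c]}(s),\qquad L_i(s)=t\sum_c s^c\,L^{[c]}(s)\,b_{i,c}. \tag{3}
$$

They exist and are unique, because the unknowns modulo $t^\nu$ determine the right-hand sides modulo $t^{\nu+1}$. We write $R^{[c]}$, $L^{[c]}$ for the values at $s=(1,\dots,1)$.

**The Jacobian.** Let $P$ be the algebra generated by $l_i,\theta_i,r_i$ for $i\in[n]$, subject to

$$\theta_i^2=0,\qquad \theta_j\theta_i=-q_{ij}\theta_i\theta_j,\qquad u_jv_i=q_{ij}v_iu_j .$$

These relations are imposed for all $i,j$ and all letters $u,v\in\{l,\theta,r\}$ that are not both $\theta$. The algebra $P$ has the basis $l^a\theta_Ir^c$, where $\theta_I=\theta_{i_1}\cdots\theta_{i_p}$ for $I=\{i_1<\dots<i_p\}$. All generators have degree $1$. Define divided differences $D_j:A_B\to P_B$ coefficientwise by

$$
D_j(x^m)=r_1^{m_1}\cdots r_{j-1}^{m_{j-1}}\Big(\sum_{\nu=0}^{m_j-1}l_j^{\nu}\,\theta_j\,r_j^{m_j-1-\nu}\Big)l_{j+1}^{m_{j+1}}\cdots l_n^{m_n}.
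$$

For an ordering $h=(h_1,\dots,h_p)$ of $I$, put $w(h)=\prod_{a<b,\ h_a>h_b}(-q_{h_bh_a})^{-1}$. The principal quantum minors of the matrix $(D_jX_i)$ are

$$
\Delta_I=\sum_h w(h)\,D_{i_1}(X_{h_1})\cdots D_{i_p}(X_{h_p}),\qquad \Delta_\emptyset=1,
$$

where $h$ runs over the orderings of $I$. We evaluate elements of $P_B$ at the fixed points, term by term, by the rule

$$\langle b\;l^a\theta_Ir^c\rangle=L^{[a]}\,b\,R^{[c]}\qquad(b\in B).$$

**Theorem A.** *Suppose that $X_jX_i=q_{ij}X_iX_j$ for all $i<j$, and put*

$$\mathrm{Ferm}(X)=\sum_{I\subseteq[n]}(-t)^{|I|}\langle\Delta_I\rangle\in B[[t]].$$

*Then*

$$\sum_{m\in\mathbb N^n}t^{|m|}[x^m]X^m=\mathrm{Ferm}(X)^{-1}.$$

*More generally, for every $c\in\mathbb N^n$,*

$$
\sum_m t^{|m|}[x^m](x^cX^m)=R^{[c]}\,\mathrm{Ferm}(X)^{-1},\qquad
\sum_m t^{|m|}[x^m](X^mx^c)=\mathrm{Ferm}(X)^{-1}L^{[c]}.
$$

### 2.2. Arbitrary connected graded algebras

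Let $A$ be any graded algebra with $A_0=k$. A *substitution* is a unital $k$-algebra homomorphism $\varphi:A\to A_B$. It need not preserve degrees or the augmentation. Let $e,e'$ run over a homogeneous basis of $A$, and write $\varphi(a)=\sum_e\varphi_e(a)\,e$ with $\varphi_e(a)\in B$.

Call a linear map $A\to B[[t]]$ *admissible* if it sends $A_d$ into $t^dB[[t]]$ for all $d$. Lemma 2 below shows that there are unique admissible maps $\rho,\lambda$ with $\rho(1)=\lambda(1)=1$ and

$$
\rho(af)=t^{|a|}\sum_e\varphi_e(a)\,\rho(fe),\qquad
\lambda(fa)=t^{|a|}\sum_e\lambda(ef)\,\varphi_e(a) \tag{4}
$$

for all $f\in A$ and homogeneous $a\in A$. They can be computed by iterating the case $f=1$. They play the role of evaluation at a fixed point, although they need not be multiplicative.

Choose a graded free bimodule resolution $P_\bullet\to A$, with $P_p=A\otimes W_p\otimes A$ and $\bigoplus_pW_p$ finite-dimensional in each degree. The minimal resolution, with $W_p\cong\mathrm{Tor}^A_p(k,k)$, is one such choice. A *lift* of $\varphi$ is a $k$-linear chain map $\Phi:P_\bullet\to(P_\bullet)_B$ over $\varphi$ such that

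$$\Phi(aua')=\varphi(a)\Phi(u)\varphi(a').$$

Lifts exist by the comparison theorem for projective resolutions, since $(P_\bullet)_B\to A_B\to0$ is an exact complex of $A$-bimodules via $\varphi$.

Let $v$ run over a homogeneous basis of $W_p$. Let $b^v_{e,e'}\in B$ be the coefficient of $e\otimes v\otimes e'$ in $\Phi(1\otimes v\otimes1)$, and define

$$
\mathrm{Ferm}(\varphi)=\sum_{p\ge0}(-1)^p\sum_{v}t^{|v|}\sum_{e,e'}\lambda(e)\,b^v_{e,e'}\,\rho(e'). \tag{5}
$$

The sum converges $t$-adically by admissibility.

**Theorem B.** *For every substitution $\varphi$, the series $\mathrm{Ferm}(\varphi)$ is invertible and independent of all choices. For every $f\in A$,*

$$
\sum_e t^{|e|}[e]\big(f\varphi(e)\big)=\rho(f)\,\mathrm{Ferm}(\varphi)^{-1},\qquad
\sum_e t^{|e|}[e]\big(\varphi(e)f\big)=\mathrm{Ferm}(\varphi)^{-1}\lambda(f).
$$

### 2.3. The converse

Let $A=T(V)/(Q)$ be a quadratic algebra, with $\dim V<\infty$ and $Q\subseteq V^{\otimes2}$. We recall the setting of [HL].

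The bialgebra $\underline{\mathrm{end}}\,A$ is the quadratic algebra on $V^*\otimes V$ whose relation space is $Q^\perp\otimes Q$ with the two middle factors interchanged. For dual bases $x_i,x^j$ its generators are $z_i^j=x^j\otimes x_i$. It coacts multiplicatively on $T(V)$ and on $A$ by $\delta(x_i)=\sum_jz_i^j\otimes x_j$. The character $\chi(M)$ of a finite-dimensional comodule is the sum of the diagonal entries of its coaction matrix.

Put $A^{!\,*}_d=\bigcap_iV^{\otimes (i-1)}\otimes Q\otimes V^{\otimes (d-i-1)}\subseteq V^{\otimes d}$. The Koszul complexes

$$K^d:\quad 0\to A^{!\,*}_d\to A^{!\,*}_{d-1}\otimes A_1\to\dots\to A_d\to0$$

are complexes of comodules [HL, Lemma 1]. The algebra $A$ is Koszul if $K^d$ is exact for all $d\geq 1$.

**Theorem C.** *Let $A$ be a quadratic algebra and $d\ge1$. Identity (2) holds modulo $t^{d+1}$ if and only if $K^1,\dots,K^d$ are exact. In particular, (2) holds if and only if $A$ is Koszul.*

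## 3. Proof of Theorem B

The proof in [HL] uses a resolution of the trivial module $k$. A substitution with constant terms does not preserve the augmentation, so it does not act on that resolution. We resolve the diagonal bimodule instead, a device familiar from Lefschetz fixed point formulas.

For a graded space $M$ with homogeneous basis $\{e\}$ and a linear map $F:M\to M_B$, put

$$\operatorname{Tr}F=\sum_e t^{|e|}[e]F(e)\in B[[t]].$$

This does not depend on the basis.

**Lemma 1.**

1. *If $S:M\to M$ is $k$-linear and homogeneous of degree $d\ge0$, then $\operatorname{Tr}(SF)=t^d\operatorname{Tr}(FS)$.*
2. *Let $M_\bullet$ be an exact complex of graded spaces, with degree-preserving differentials, that has finite length in each degree. If $F_p:M_p\to(M_p)_B$ is a chain map, then $\sum_p(-1)^p\operatorname{Tr}F_p=0$.*

*Proof.* For the first part, both sides equal $\sum_{e,e'}t^{|e|}S_{e,e'}F_{e',e}$. Indeed, the matrix entry $S_{e,e'}$ is a scalar and vanishes unless $|e|=|e'|+d$.

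For the second part, fix a degree $d$ and a linear form $\beta:B\to k$. Restrict $F_p$ to degree $d$, project its values to degree $d$, and apply $\beta$ to the coefficients. This gives an ordinary endomorphism of a finite-dimensional exact complex, so its alternating trace is zero. Thus every $\beta$ kills the coefficient of $t^d$ in $\sum_p(-1)^p\operatorname{Tr}F_p$. ∎

Define

$$T(f)=\operatorname{Tr}\big(u\mapsto f\varphi(u)\big),\qquad T'(f)=\operatorname{Tr}\big(u\mapsto\varphi(u)f\big),\qquad \mathrm{Bos}=\operatorname{Tr}\varphi.$$

The series $\mathrm{Bos}=T(1)=T'(1)$ has constant term $1$, so it is invertible.

**Lemma 2.** *Each equation in (4) has exactly one admissible solution with a prescribed value $\gamma\in B[[t]]$ at $1$. If $\rho,\lambda$ are the solutions for $\gamma=1$, then the solutions for general $\gamma$ are $\rho(\cdot)\gamma$ and $\gamma\lambda(\cdot)$. Moreover,*

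$$T(f)=\rho(f)\,\mathrm{Bos},\qquad T'(f)=\mathrm{Bos}\,\lambda(f). \tag{6}$$

*Proof.* Let $\xi$ be an admissible solution of the first equation with $\xi(1)=0$. For $|a|\geq1$ we have $\xi(a)=t^{|a|}\sum_e\varphi_e(a)\xi(e)$. So if $t^\nu$ divides all values of $\xi$, then so does $t^{\nu+1}$. Hence $\xi=0$, which proves uniqueness. The same argument applies to the second equation.

If $f\in A_d$, then $f\varphi(u)$ and $\varphi(u)f$ have no components of degree less than $d$. Hence $T$ and $T'$ are admissible. Apply Lemma 1(1) with $S$ equal to left, respectively right, multiplication by $a$. Since $\varphi$ is multiplicative,

$$
\begin{aligned}
T(af)&=t^{|a|}\operatorname{Tr}\big(u\mapsto f\varphi(a)\varphi(u)\big)=t^{|a|}\sum_e\varphi_e(a)\,T(fe),\\
T'(fa)&=t^{|a|}\operatorname{Tr}\big(u\mapsto\varphi(u)\varphi(a)f\big)=t^{|a|}\sum_eT'(ef)\,\varphi_e(a).
\end{aligned}
$$

The first equation in (4) is preserved by right multiplication by elements of $B[[t]]$, and the second by left multiplication. Therefore $\rho=T(\cdot)\,\mathrm{Bos}^{-1}$ and $\lambda=\mathrm{Bos}^{-1}T'(\cdot)$ are the normalized solutions, and all assertions follow. ∎

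*Proof of Theorem B.* Compute the trace of $\Phi$ on $P_p$ in the basis $u\otimes v\otimes u'$, where $u,u'$ run over the basis of $A$. We have $\Phi(u\otimes v\otimes u')=\varphi(u)\,\Phi(1\otimes v\otimes 1)\,\varphi(u')$. The coefficient of $u\otimes v\otimes u'$ in this element is

$$\sum_{e,e'}\big([u]\,\varphi(u)e\big)\;b^v_{e,e'}\;\big([u']\,e'\varphi(u')\big).$$

Multiply by $t^{|u|+|v|+|u'|}$, sum over $u,v,u'$, and use (6):

$$
\operatorname{Tr}(\Phi|_{P_p})=\sum_vt^{|v|}\sum_{e,e'}T'(e)\,b^v_{e,e'}\,T(e')
=\mathrm{Bos}\cdot\Big(\sum_vt^{|v|}\sum_{e,e'}\lambda(e)\,b^v_{e,e'}\,\rho(e')\Big)\cdot\mathrm{Bos}.
$$

Lemma 1(2), applied to $P_\bullet\to A\to0$, gives

$$\mathrm{Bos}=\sum_p(-1)^p\operatorname{Tr}(\Phi|_{P_p})=\mathrm{Bos}\cdot\mathrm{Ferm}(\varphi)\cdot\mathrm{Bos}.$$

Hence $\mathrm{Ferm}(\varphi)=\mathrm{Bos}^{-1}$, which depends on none of the choices. The two formulas of the theorem are now (6). ∎

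## 4. Proof of Theorem A

The hypothesis says that $\varphi(x_i)=X_i$ defines a substitution, and then $\varphi(x^m)=X^m$. We identify $\rho$ and $\lambda$, and construct an explicit lift.

### 4.1. The fixed points

**Lemma 3.** *We have $\rho(x^c)=R^{[c]}$ and $\lambda(x^c)=L^{[c]}$.*

*Proof.* For $s\in G$, let $\varphi^s$ be $\varphi$ followed by the automorphism $x_i\mapsto s_ix_i$. Write $\varphi_c$ for $\varphi_{x^c}$, so that $\varphi^s_c(a)=s^c\varphi_c(a)$. Let $\rho_s,\lambda_s$ be the maps attached to $\varphi^s$.

The map $\xi(f)=\rho_s(fx_j)$ is admissible. Since $x_jx^c=\kappa_j^cx^cx_j$,

$$\xi(af)=t^{|a|}\sum_cs^c\varphi_c(a)\,\rho_s(fx_jx^c)=t^{|a|}\sum_c(\kappa_js)^c\varphi_c(a)\,\xi(fx^c).$$

So $\xi$ solves the first equation in (4) for $\varphi^{\kappa_js}$. Likewise, since $x^cx_j=\kappa_j^{-c}x_jx^c$, the map $f\mapsto\lambda_s(x_jf)$ solves the second equation for $\varphi^{\kappa_j^{-1}s}$. Lemma 2 gives

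$$\rho_s(fx_j)=\rho_{\kappa_js}(f)\,\rho_s(x_j),\qquad \lambda_s(x_jf)=\lambda_s(x_j)\,\lambda_{\kappa_j^{-1}s}(f). \tag{7}$$

By induction on $|c|$, the values $\rho_s(x^c)$ and $\lambda_s(x^c)$ are the shifted products formed from the functions $s\mapsto\rho_s(x_i)$ and $s\mapsto\lambda_s(x_i)$. Equations (4) for $\varphi^s$, with $a=x_i$ and $f=1$, say that these functions solve (3). By uniqueness they are $R_i$ and $L_i$. ∎

### 4.2. The resolution

Let $P_p\subseteq P$ be spanned by the $l^a\theta_Ir^c$ with $|I|=p$. For $0\le j\le n$ define algebra maps $\pi_j:A\to P_0$ by

$$\pi_j(x_i)=r_i\ \ (i\le j),\qquad \pi_j(x_i)=l_i\ \ (i>j).$$

With the action $a\cdot u\cdot a'=\pi_0(a)\,u\,\pi_n(a')$, the bimodule $P_p$ is free on the $\theta_I$ with $|I|=p$. Let $\partial$ be the odd derivation of $P$ with $\partial\theta_i=l_i-r_i$ and $\partial l_i=\partial r_i=0$. Augment $P_0\to A$ by $l_i,r_i\mapsto x_i$.

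This is a resolution of $A$. When all $q_{ij}=1$, it is the Koszul complex of the regular sequence $(l_i-r_i)$ in $k[l,r]$. In general, give $l_i,\theta_i,r_i,x_i$ the $i$-th unit vector as multidegree. Starting from the case $q_{ij}=1$, rescale the product of elements of multidegrees $a$ and $c$ by the bicharacter $\prod_{i<j}q_{ij}^{a_jc_i}$. This produces our algebras $P$ and $A$, with the stated bases. The differential and the augmentation preserve multidegree, so they remain a derivation and an algebra map. The underlying complex is unchanged and hence still exact.

### 4.3. The lift

The elements $l_j,\theta_j,r_j$ commute with one another. The definition of $D_j$ therefore gives

$$\partial D_j(f)=\pi_{j-1}(f)-\pi_j(f). \tag{8}$$

We also have the Leibniz rule

$$D_j(fg)=\pi_{j-1}(f)\,D_j(g)+D_j(f)\,\pi_j(g). \tag{9}$$

To see this, take $f,g\in A$. Both sides lie in $P_0\theta_j=\theta_jP_0$, and by (8) they have the same image under $\partial$. The map $\partial$ is injective on $P_0\theta_j$, because $P_0$ is a quantum affine space and hence a domain. Both identities extend to $f,g\in A_B$, since the coefficients from $B$ occur in the same order in every term.

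For $f_1,\dots,f_p\in A_B$ put

$$\Psi(f_1,\dots,f_p)=\sum_{j_1<\dots<j_p}D_{j_1}(f_1)\cdots D_{j_p}(f_p),\qquad\Psi(\,)=1.$$

This is a form of the known comparison map from the bar resolution to the Koszul resolution; compare [SW, WZ]. We prove the property we need.

**Lemma 4.** *For $p\ge1$,*

$$
\begin{aligned}
\partial\Psi(f_1,\dots,f_p)={}&\pi_0(f_1)\Psi(f_2,\dots,f_p)+\sum_{\nu=1}^{p-1}(-1)^\nu\Psi(f_1,\dots,f_\nu f_{\nu+1},\dots,f_p)\\
&+(-1)^p\,\Psi(f_1,\dots,f_{p-1})\,\pi_n(f_p).
\end{aligned}
$$

*Proof.* Put $j_0=0$ and $j_{p+1}=n+1$. Let $\partial$ act on the $\nu$-th factor, and fix all indices except $j_\nu$. By (8), the sum over $j_{\nu-1}<j_\nu<j_{\nu+1}$ telescopes and replaces that factor by

$$(-1)^{\nu-1}\pi_{j_{\nu-1}}(f_\nu)+(-1)^\nu\pi_{j_{\nu+1}-1}(f_\nu).$$

This is also correct when the range is empty, since the two summands then cancel. The first summand for $\nu=1$ and the second summand for $\nu=p$ give the two outer terms of the lemma. For $1\le\nu<p$, the second summand for $\nu$ and the first summand for $\nu+1$ combine by (9) into the $\nu$-th middle term. ∎

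Define

$$\Phi(\theta_I)=\sum_hw(h)\,\Psi(X_{h_1},\dots,X_{h_p}),\qquad \Phi(l^a\theta_Ir^c)=\pi_0(X^a)\,\Phi(\theta_I)\,\pi_n(X^c),$$

where $h$ runs over the orderings of $I$.

**Lemma 5.** *The map $\Phi$ is a lift of $\varphi$.*

*Proof.* By construction $\Phi$ is compatible with the bimodule structure. It is compatible with the augmentation because $\Phi(1)=1$. It remains to prove that $\partial\Phi(\theta_I)=\Phi(\partial\theta_I)$.

The weights satisfy $\theta_I=w(h)\,\theta_{h_1}\cdots\theta_{h_p}$. For $i\in I$, define scalars $\alpha_i,\beta_i$ by

$$\theta_I=\alpha_i\,\theta_i\theta_{I\setminus i}=\beta_i\,\theta_{I\setminus i}\theta_i .$$

Then $w(i,h')=\alpha_iw(h')$ and $w(h',i)=\beta_iw(h')$ for every ordering $h'$ of $I\setminus i$. Moving $l_i$ or $r_i$ past $\theta_j$ produces the negative of the scalar produced by moving $\theta_i$ past $\theta_j$. Hence

$$\partial\theta_I=\sum_{i\in I}\big(\alpha_i\,l_i\,\theta_{I\setminus i}+(-1)^p\beta_i\,\theta_{I\setminus i}\,r_i\big). \tag{10}$$

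Now apply Lemma 4 to $\Phi(\theta_I)$. In the $\nu$-th middle term, pair each ordering $h$ having $h_\nu=i<j=h_{\nu+1}$ with the ordering in which these two entries are swapped. The latter has weight $-q_{ij}^{-1}w(h)$. The pair contributes

$$(-1)^\nu w(h)\,\Psi(\dots,X_iX_j-q_{ij}^{-1}X_jX_i,\dots)=0.$$

The outer terms add up to

$$\sum_{i\in I}\big(\alpha_i\,\pi_0(X_i)\,\Phi(\theta_{I\setminus i})+(-1)^p\beta_i\,\Phi(\theta_{I\setminus i})\,\pi_n(X_i)\big),$$

which is $\Phi(\partial\theta_I)$ by (10). ∎

*Proof of Theorem A.* A product $D_{j_1}(f_1)\cdots D_{j_p}(f_p)$ involves only monomials $l^a\theta_Jr^c$ with $J=\{j_1,\dots,j_p\}$. So the part of $\Phi(\theta_I)$ involving $\theta_I$ is exactly $\Delta_I$. By Lemma 3, definition (5) becomes

$$\mathrm{Ferm}(\varphi)=\sum_I(-t)^{|I|}\langle\Delta_I\rangle=\mathrm{Ferm}(X).$$

Now apply Theorem B with $f=x^c$. ∎

## 5. Special cases and examples

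**The quantum Master Theorem.** If $X_i=\sum_jz_i^jx_j$, then $D_jX_i=z_i^j\theta_j$. Hence $\Delta_I={\det}_{\mathbf q}(Z_I)\,\theta_I$, and Theorem A gives (1).

**Good's formula.** Let all $q_{ij}=1$ and let $B$ be commutative. At $s=(1,\dots,1)$, both fixed points equal the solution $y$ of $y_i=tX_i(y)$. Divided differences evaluate to partial derivatives, so Theorem A reads

$$\sum_mt^{|m|}[x^m](fX^m)=\frac{f(y)}{\det\big(\delta_{ij}-t\,\tfrac{\partial X_i}{\partial x_j}(y)\big)}.$$

**One variable.** For $X=\sum_cb_cx^c$ the hypothesis is empty. We get $R=t\sum_c b_cR^c$, $L=t\sum_c L^cb_c$, and $\mathrm{Ferm}(X)=1-t\sum_{a,c\geq0}L^ab_{a+c+1}R^c$. This is noncommutative Lagrange inversion as in [Ge].

**The Koszul and $N$-Koszul identities.** If $\varphi$ preserves degrees, then the augmentation $A\to k$ solves both equations in (4), so it equals $\rho$ and $\lambda$. With the minimal resolution, (5) is then the alternating sum of the graded characters of the spaces $\mathrm{Tor}^A_p(k,k)$.

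For an $N$-Koszul algebra, use the bimodule Koszul resolution [BM], in which $W_{2i}=A^{!\,*}_{Ni}$ and $W_{2i+1}=A^{!\,*}_{Ni+1}$. Its differentials are built from inclusions and multiplications, so the coaction of $\underline{\mathrm{end}}\,A$ is a lift. This gives (2) for $N=2$, and the identity of [HKL] for general $N$.

For superalgebras, adjoin to $B$ an involution $g$ that acts on $B$ by parity under conjugation. The map $b\otimes a\mapsto bg^{\bar a}\otimes a$, where $\bar a$ is the parity of $a$, turns the super tensor product into an ordinary one. Diagonal coefficients of an even coaction are even and commute with $g$. We may therefore set $g=-1$ in the resulting identity, which gives the supercharacter version.

**A nonlinear quantum example.** Let $n=2$ and $q=q_{12}$. Suppose that the elements

$$X_i=b_i+z_i^1x_1+z_i^2x_2+a_ix_1x_2\qquad(i=1,2)$$

satisfy $X_2X_1=qX_1X_2$. Then $D_1X_i=(z_i^1+q^{-1}a_il_2)\theta_1$ and $D_2X_i=\theta_2(z_i^2+q^{-1}a_ir_1)$. With $L_2,R_1$ evaluated at $s=(1,1)$, put

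$$M_i^1=z_i^1+q^{-1}L_2a_i,\qquad M_i^2=z_i^2+q^{-1}a_iR_1 .$$

Theorem A says that

$$\Big(\sum_mt^{|m|}[x^m]X^m\Big)^{-1}=1-t\,(M_1^1+M_2^2)+t^2\big(M_1^1M_2^2-q^{-1}M_2^1M_1^2\big).$$

As a check, use $L_2=tb_2+O(t^2)$ and $R_1=tb_1+O(t^2)$. The coefficient of $t^2$ in $\mathrm{Bos}\cdot\mathrm{Ferm}$ is then $[x_1x_2](X_1X_2-q^{-1}X_2X_1)$, which is zero.

**The linear part need not be right-quantum.** Let $B$ be the tensor product of the free algebra $k\langle a,b,c\rangle$ with the quantum plane $u_2u_1=qu_1u_2$. Put $Y=a+bx_1+cx_2$, $X_1=u_1Y$ and $X_2=u_2Y^2$. Then $X_2X_1=qX_1X_2$, so Theorem A applies. The coefficients of $x_1$ are $z_1^1=u_1b$ and $z_2^1=u_2(ab+ba)$. They violate the relation $z_2^1z_1^1=qz_1^1z_2^1$, because $ab^2\ne b^2a$.

## 6. Proof of Theorem C

The homology groups of $K^d$ can cancel in the numerical Euler characteristic. We show that, in the first degree where they are not all zero, their characters cannot cancel.

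### 6.1. Collections of subspaces

A finite collection of subspaces of a finite-dimensional space is *distributive* if it has an *adapted basis*: a basis of the ambient space such that each subspace is spanned by part of it. This is equivalent to generating a distributive lattice [PP, Ch. 1, Prop. 7.1].

Throughout this subsection, $U_1,\dots,U_N$ are subspaces of a finite-dimensional space $W$, and **every proper subcollection is distributive**. The annihilators $U_i^\perp\subseteq W^*$ have the same property, by passing to dual bases.

Write $U_S=\bigcap_{i\in S}U_i$, with $U_\emptyset=W$. Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_N$, with its basis of increasing monomials $e_S$. In this section $\partial$ denotes the odd derivation of $\Lambda$ with $\partial e_i=1$.

**Lemma 6.** *Let $\emptyset\ne I\subsetneq[N]$ and $u\in U_I\cap\sum_{i\notin I}U_i$. There is an element $c=\sum_{|S|=|I|}c_S\otimes e_S$ of $W\otimes\Lambda$ with $c_S\in U_S$ for all $S$, $c_I=u$, and $\partial c=0$.*

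*Proof.* Let $a=|I|$. Let $C_{p,r}$ be the sum of the spaces $U_S\otimes e_S$ with $|S\cap I|=p$ and $|S\setminus I|=r$. Write $\partial=\partial'+\partial''$, where $\partial'$ removes indices in $I$ and $\partial''$ removes indices outside $I$. These are anticommuting differentials on $C_{\bullet,\bullet}$.

Fix $p<a$. The complex $(C_{p,\bullet},\partial'')$ splits according to $S'=S\cap I$. The summand for $S'$ involves only the proper subcollection indexed by $S'\cup([N]\setminus I)$. Choose a basis adapted to that subcollection. The summand then splits further, over the basis vectors $v\in U_{S'}$, into exterior algebras on $\{e_i:i\notin I,\ v\in U_i\}$ with differential $\pm\partial$. Such an exterior algebra is exact unless its set of generators is empty. Hence, for $p<a$:

* (i) every $\partial''$-cycle in $C_{p,r}$ with $r\ge1$ is a $\partial''$-boundary;
* (ii) every element of $C_{p,0}$ whose coefficients lie in $\sum_{i\notin I}U_i$ is a $\partial''$-boundary.

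Put $c^0=u\otimes e_I$. We construct $c^r\in C_{a-r,r}$ for $1\le r\le a$ with $\partial''c^r=-\partial'c^{r-1}$. The coefficients of $\partial'c^0$ are $\pm u$, so $c^1$ exists by (ii). For $1\le r<a$ we have

$$\partial''\partial'c^r=-\partial'\partial''c^r=\partial'\partial'c^{r-1}=0,$$

so $c^{r+1}$ exists by (i). Finally, $\partial''c^0=0$ and $\partial'c^a=0$. Thus $c=\sum_{r=0}^ac^r$ has the required properties. ∎

Put $E_j=U_1\cap\dots\cap U_{j-1}$ and $F_j=U_{j+1}+\dots+U_N$. Empty intersections are $W$ and empty sums are $0$. For $1\le j\le N$ define

$$H_j=\frac{E_j\cap(U_j+F_j)}{(E_j\cap U_j)+(E_j\cap F_j)}. \tag{11}$$

Note that $H_1=H_N=0$. The algebra

$$\mathcal E=\{g\in\operatorname{End}W:\ gU_i\subseteq U_i\text{ for all }i\}$$

acts on each $H_j$.

**Proposition 7.** *The map $\mathcal E\to\prod_j\operatorname{End}(H_j)$ is surjective.*

*Proof.* Fix $j$ with $2\le j\le N-1$, a vector $u\in E_j\cap(U_j+F_j)$ with class $\bar u\in H_j$, and a form $\bar\eta\in H_j^*$. It suffices to find $g\in\mathcal E$ that acts on $H_j$ as $\bar v\mapsto\bar\eta(\bar v)\bar u$ and acts as zero on every other $H_{j'}$. Let $I=\{1,\dots,j-1\}$ and $J=\{j+1,\dots,N\}$.

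By the modular law,

$$E_j\cap\big(F_j+(E_j\cap U_j)\big)=(E_j\cap F_j)+(E_j\cap U_j).$$

So $H_j$ embeds in $W/\big(F_j+(E_j\cap U_j)\big)$. Hence $\bar\eta$ is induced by some $\eta\in W^*$ that vanishes on $F_j$ and on $E_j\cap U_j$. Equivalently,

$$\eta\in\Big(\bigcap_{i\in J}U_i^\perp\Big)\cap\sum_{i\notin J}U_i^\perp .$$

Apply Lemma 6 to $(u,I)$, and to $(\eta,J)$ for the collection of annihilators. We obtain cycles

$$c=\sum_{|S|=j-1}c_S\otimes e_S,\qquad \gamma=\sum_{|T|=N-j}\gamma_T\otimes e_T,$$

where $c_I=u$, $\gamma_J=\eta$, $c_S\in U_S$, and $\gamma_T$ vanishes on $U_i$ for every $i\in T$.

Identify $W\otimes W^*$ with $\operatorname{End}W$, and multiply the two cycles in $\Lambda$. The product has exterior degree $N-1$, so

$$c\gamma=\sum_{i=1}^Ng_i\otimes e_{[N]\setminus i},\qquad g_i=\sum_{\substack{S\sqcup T=[N]\setminus i\\ |S|=j-1}}\pm\,c_S\otimes\gamma_T .$$

Since $\partial$ is a derivation, $\partial(c\gamma)=0$. The coefficient of $e_{[N]\setminus\{i,i'\}}$ in this equation shows that $g_i=\pm g_{i'}$ for all $i\ne i'$. Put $g=g_j$. We verify its properties using whichever expression $g=\pm g_i$ is convenient.

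*Membership in $\mathcal E$.* Given $i$, choose $i'\ne i$. In each term of $g_{i'}$, either $i\in S$ and the term has image in $U_i$, or $i\in T$ and the term kills $U_i$. So $gU_i\subseteq U_i$.

*Action on $H_j$.* Every term of $g_j$ with $T\cap I\ne\emptyset$ kills $E_j$. The only other term has $(S,T)=(I,J)$, and its sign is $+$. So $g(v)=\eta(v)u$ for $v\in E_j$, as required.

*Action on $H_{j'}$ for $j'>j$.* Here $E_{j'}\subseteq E_j\cap U_j$, on which $\eta$ vanishes. By the previous step, $g$ kills $E_{j'}$.

*Action on $H_{j'}$ for $j'<j$.* In $g_1$, each $S$ is a subset of $\{2,\dots,N\}$ of size $j-1$, so it contains an index $\ge j$. Hence $gW\subseteq U_j+\dots+U_N\subseteq F_{j'}$. Therefore $gE_{j'}\subseteq E_{j'}\cap F_{j'}$, and $g$ acts as zero on $H_{j'}$. ∎

### 6.2. End of the proof

We use the degreewise form of Backelin's theorem [PP, Ch. 2, Thm. 4.1; see also Ch. 1, Prop. 7.2]:

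> If $K^1,\dots,K^m$ are exact, then the subspaces $V^{\otimes(i-1)}\otimes Q\otimes V^{\otimes(m-i-1)}$, $1\le i<m$, form a distributive collection in $V^{\otimes m}$.

Both factors in (2) have constant term $1$. So their product is $1$ modulo $t^{d+1}$ if and only if their product in the opposite order is. Characters are multiplicative on tensor products. The coefficient of $t^d$ in the opposite product is therefore

$$\varepsilon_d=\sum_{j=0}^d(-1)^j\chi(K^d_j),\qquad K^d_j=A^{!\,*}_j\otimes A_{d-j}.$$

If $K^d$ is exact, then $\varepsilon_d=0$ by Lemma 1(2). It remains to show that $\varepsilon_d\ne0$ when $K^1,\dots,K^{d-1}$ are exact and $K^d$ is not.

Put $W=V^{\otimes d}$, $N=d-1$, and $U_i=V^{\otimes(i-1)}\otimes Q\otimes V^{\otimes(d-i-1)}$. If $U_i$ is omitted, the remaining subspaces come from the two factors of $W=V^{\otimes i}\otimes V^{\otimes(d-i)}$. By Backelin's theorem, each factor has an adapted basis. The tensor product of these bases is adapted to the remaining subspaces. Thus every proper subcollection is distributive, and §6.1 applies.

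We have $K^d_j=E_j/(E_j\cap F_j)$, with differentials induced by the identity of $W$. The complex is exact at $j=0$ and at $j=d$. For $1\le j\le N$, the cycles are represented by $E_j\cap F_{j-1}$ and the boundaries by $E_{j+1}$, so the homology is the space $H_j$ of (11). By assumption some $H_{j_0}$ is nonzero. Proposition 7 provides $g\in\mathcal E$ that acts with trace $1$ on $H_{j_0}$ and as zero on the other $H_j$.

By the definition of Manin's bialgebra (compare [KV, §4]),

$$(\underline{\mathrm{end}}\,A)_d=(W^*\otimes W)\Big/\sum_{i=1}^NU_i^\perp\otimes U_i .$$

Since $g\in\mathcal E$, the rule $\beta_g(\xi\otimes v)=\xi(gv)$ defines a linear form on this space. On $W$ we have $(\beta_g\otimes\mathrm{id})\circ\delta=g$. Hence $\beta_g(\chi(M))=\operatorname{tr}(g|_M)$ for every subquotient comodule $M$ of $W$. Therefore

$$\beta_g(\varepsilon_d)=\sum_j(-1)^j\operatorname{tr}(g|_{K^d_j})=\sum_j(-1)^j\operatorname{tr}(g|_{H_j})=(-1)^{j_0}\ne0 .$$

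So $\varepsilon_d\ne0$, which proves Theorem C. ∎

The proof uses quadraticity when omitting one subspace splits the collection into two tensor factors. We make no claim about the corresponding converse for relations of degree three or more.
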